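\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\as}{\subseteq^*}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nm}[1]{\lVert #1\rVert_\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\title{Splitting chains and Martin's Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
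A splitting chain is a family of sets of natural numbers which is linearly
ordered by almost inclusion and splits every infinite set. Such chains exist
under the Continuum Hypothesis, and the Proper Forcing Axiom rules them out.
We show that Martin's Axiom does not rule them out, whatever the size of the
continuum. In particular, Nyikos's Complete Tunnel Axiom is consistent with
Martin's Axiom and the negation of the Continuum Hypothesis.

The first part of the paper studies a chain condition for subchains of
$P(\N)/\mathrm{fin}$ and its behavior under ccc forcing. In the second part we
prove that this condition characterizes the chains which can be extended to
splitting chains in a model of Martin's Axiom with the same $\aleph_1$ and a
larger continuum.
\end{abstract}

\keywords{splitting chain, tunnel, Martin's Axiom, Hausdorff gap, finite
support iteration, submeasure}
\subjclass[2020]{03E35, 03E50, 03E05, 54D40}

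\maketitle

\section{Introduction and basic facts}

For sets $a,b\sub\N$, write $a\as b$ if $a\sm b$ is finite, and $a<b$ if
$a\as b$ and $b\sm a$ is infinite. A set $c$ \emph{splits} a set $X$ if both
$X\cap c$ and $X\sm c$ are infinite. A family $\cC\sub P(\N)$ is:
\begin{enumerate}
\item A \emph{chain} if any two of its members are comparable under $\as$; and
\item A \emph{splitting chain} if, in addition, every infinite subset of $\N$
is split by a member of $\cC$.
\end{enumerate}
The second notion has a topological counterpart. A \emph{tunnel} in a compact
space $K$ is a continuous map from $K$ into a linearly ordered space, all of
whose fibers are nowhere dense. The \emph{Complete Tunnel Axiom} of Nyikos
\cite{Nyikos} asserts that $\beta\N\sm\N$ has a tunnel. It holds whenever there
is a splitting chain.

The Continuum Hypothesis (CH) provides a splitting chain \cite{Nyikos}.
Avil\'es, Borodulin-Nadzieja, Cabello S\'anchez, Chodounsk\'y and Guzm\'an
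\cite{ABCCG} studied these chains systematically and used them to construct
twisted sums of Banach spaces. Splitting chains also exist in some models
where CH fails, but there are none under the Proper Forcing Axiom
(see \cite{ABCCG} for both facts). This leaves the question whether Martin's
Axiom (MA), together with the negation of CH, is already enough to exclude
them. We know of no earlier answer. The answer is negative.

\begin{thm}\label{intro}
Assume that $\kappa=\kappa^{<\kappa}>\aleph_1$. Then there is a ccc forcing
extension in which MA holds, $\fc=\kappa$, and there is a splitting chain.
\end{thm}

As MA implies $\fc^{<\fc}=\fc$, the hypothesis on $\kappa$ cannot be relaxed.
The chain we obtain may be required to contain any prescribed chain of size
less than $\kappa$, subject to one necessary condition
(Theorems \ref{main} and \ref{char}). It also induces splitting chains in all
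quotients of $P(\N)$ by $F_\sigma$ ideals and by analytic $P$-ideals
(Corollary \ref{tunnels}).

The difficulty is that under $\mathrm{MA}+\lnot\mathrm{CH}$ a splitting chain
cannot contain a Hausdorff gap, whereas some ccc posets create Hausdorff gaps
inside a given chain. The methods we use to deal with this have predecessors.
Laver \cite{Laver} constructed large chains by filling cuts generically, and
used the genericity of the sets already added to verify the countable chain
condition. Baumgartner, Frankiewicz and Zbierski \cite{BFZ} proved that
$\mathrm{MA}+\lnot\mathrm{CH}$ is consistent with every Boolean algebra of size
$\fc$ being embeddable in $P(\N)/\mathrm{fin}$; there are earlier results of
Kunen and Woodin on gaps and linear orders under MA. The device of using a ccc
poset when it is harmless, and destroying its chain condition otherwise, is
also a known one (compare \cite{AS,BFZ}). These embedding theorems concern the
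order types that chains can have, and the order type does not determine
whether a chain is splitting: Every chain has an isomorphic copy inside the
even numbers. We give full proofs of the preservation results that we need.

We use the following standard facts without further mention \cite{Kunen}.
If $\bQ$ is ccc and $q_\xi\in\bQ$ for $\xi<\omega_1$, then some condition
forces that $q_\xi$ is in the generic filter for uncountably many $\xi$.
A product $\bP\times\bQ$ is ccc if $\bP$ is ccc and forces that $\bQ$ is ccc.
If $G\times H$ is generic over $V$, then $V[G]\cap V[H]=V$.
Finite support iterations of ccc posets are ccc. Stronger conditions are
smaller, and a natural number $n$ is identified with $\{0,\dots,n-1\}$.

\subsection*{Intervals and cuts}
From now on, every chain is assumed to contain $\emptyset$ and $\N$ and to be
closed under finite modifications of its members. Nothing is lost by this.
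Such a chain is closed under finite unions and intersections.

An \emph{interval} of a chain $\cC$ is a pair $(a,b)$ of members of $\cC$ such
that $a\sub b$ and $a<b$. Two intervals $(a,b)$ and $(a',b')$:
\begin{enumerate}
\item \emph{Overlap} if $a<b'$ and $a'<b$; and
\item Are \emph{linked} if $a\sub b'$ and $a'\sub b$.
\end{enumerate}
A \emph{$k$-box} is a $k$-tuple of intervals. Two $k$-boxes overlap
(respectively, are linked) if this is so in each coordinate.

A \emph{cut} of $\cC$ is a partition $z=(L,R)$ of $\cC$ such that
$\emptyset\in L$, $\N\in R$, and $a<b$ for all $a\in L$ and $b\in R$.
An interval $(a,b)$ \emph{straddles} $z$ if $a\in L$ and $b\in R$.
Intervals which straddle the same cut overlap. Conversely, a nonempty family
of pairwise overlapping intervals straddles a common cut: Let $L$ consist of
the members of $\cC$ which are almost contained in one of the left endpoints.

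\subsection*{Filling a cut}
For a cut $z=(L,R)$, let $\bI(z)$ be the set of intervals straddling $z$,
where $(a',b')\le(a,b)$ if $a\sub a'$ and $b'\sub b$. Two conditions are
compatible if, and only if, they are linked; in this case
$(a\cup a',b\cap b')$ extends both. The \emph{generic set} $c$ is the union of
the left endpoints of the conditions in the generic filter. A condition
$(a,b)$ forces that $a\sub c\sub b$.

\begin{lem}\label{fill}
$\bI(z)$ forces that $a_0<c<b_0$ for all $a_0\in L$ and $b_0\in R$.
\end{lem}
\begin{proof}
Each condition $(a,b)$ has the extension $(a\cup(a_0\cap b),b)$, which forces
$a_0\as c$. For each $n$ there is $j\ge n$ in $b\sm(a\cup a_0)$, and
$(a\cup\{j\},b)$ forces that $j\in c\sm a_0$. By genericity, $a_0<c$.
The proof that $c<b_0$ is symmetric.
\end{proof}

Thus, adjoining the finite modifications of $c$ to $\cC$ gives a chain, which
we denote by $\cC[c]$.

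By a \emph{submeasure} we mean a monotone and subadditive function
$\varphi:P(\N)\to[0,\infty]$ which vanishes at $\emptyset$, is finite on finite
sets, and satisfies $\varphi(X)=\sup_n\varphi(X\cap n)$. It is determined by
its values on finite sets. Put
$$\nm{X}=\inf_n\varphi(X\sm n).$$
This function is monotone, subadditive, and invariant under finite
modifications. Say that $c$ \emph{divides} the pair $(\varphi,X)$ if
$$\nm{X\cap c}\ge\tfrac13\nm{X}\quad\text{and}\quad
\nm{X\sm c}\ge\tfrac13\nm{X}.$$
When $\varphi$ is the counting measure and $X$ is infinite, this says that $c$
splits $X$.

\begin{lem}\label{divide}
Assume that $\cC$ is a chain, $\varphi$ is a submeasure, and $\nm{X}>0$. Then
there is a cut $z$ of $\cC$ such that $\bI(z)$ forces that some member of
$\cC[c]$ divides $(\varphi,X)$.
\end{lem}
\begin{proof}
Let $\varepsilon=\frac13\nm{X}\in(0,\infty]$, and let $z=(L,R)$, where
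$$L=\{a\in\cC : \nm{X\cap a}<\varepsilon\},\qquad R=\cC\sm L.$$
This is a cut. If $\nm{X\sm b}\ge\varepsilon$ for some $b\in R$, then $b$
divides $(\varphi,X)$. Assume that there is no such $b$.

Let $(a,b)\in\bI(z)$ and $Y=X\cap(b\sm a)$. By subadditivity,
$\nm{Y}\ge\varepsilon$. Given $n$ and a real number $t<\varepsilon$, choose a
finite $u\sub Y\sm n$ with $\varphi(u)>t$. Then $(a\cup u,b)$ forces
$\varphi((X\cap c)\sm n)>t$, and $(a,b\sm u)$ forces
$\varphi((X\sm c)\sm n)>t$. By genericity, $c$ divides $(\varphi,X)$.
\end{proof}

\part{Flexible chains}

\section{A necessary condition}

A \emph{box poset} of $\cC$ is a finite product
$\bI(z_0)\times\dots\times\bI(z_{k-1})$, where the $z_i$ are cuts of $\cC$, not
necessarily distinct. We call $\cC$ \emph{flexible} if all its box posets are
ccc. For example, countable chains are flexible. The remarks of the previous
section give the following characterization.

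\begin{lem}\label{boxes}
$\cC$ is flexible if, and only if, for each $k$ and each sequence
$\langle J_\xi:\xi<\omega_1\rangle$ of pairwise overlapping $k$-boxes there are
$\xi\neq\eta$ such that $J_\xi$ and $J_\eta$ are linked.\qed
\end{lem}

Recall that $\fp$ is the least size of a family of subsets of $\N$ whose finite
intersections are all infinite, but which has no infinite pseudo-intersection.
MA implies that $\fp=\fc$. The next three observations are elementary
(compare \cite{ABCCG}).

\begin{prop}\label{saturated}
Assume that $\cD$ is a splitting chain, $A,B\sub\cD$ are nonempty sets of size
less than $\fp$, and $a<b$ for all $a\in A$ and $b\in B$. Then there is
$d\in\cD$ such that $a<d<b$ for all $a\in A$ and $b\in B$.
\end{prop}
\begin{proof}
Let $X$ be an infinite pseudo-intersection of the sets $b\sm a$, and let
$d\in\cD$ split $X$. For $a\in A$, the set $X\cap a$ is finite and $X\cap d$ is
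not, so $d\not\as a$. As $\cD$ is a chain, $a<d$. Similarly, $d<b$ for
$b\in B$.
\end{proof}

\begin{cor}\label{necessary}
If $\fp>\aleph_1$, then every chain contained in a splitting chain is flexible.
\end{cor}
\begin{proof}
Let $J_\xi=((a^i_\xi,b^i_\xi))_{i<k}$, $\xi<\omega_1$, be pairwise overlapping
boxes. For each $i$ choose $d^i$ such that $a^i_\xi<d^i<b^i_\xi$ for all $\xi$.
The set $e^i_\xi=(d^i\cup a^i_\xi)\cap b^i_\xi$ is a finite modification of
$d^i$, and $a^i_\xi\sub e^i_\xi\sub b^i_\xi$. There are only countably many
tuples $(e^i_\xi)_{i<k}$, and two boxes with the same tuple are linked.
\end{proof}

\begin{cor}\label{gap}
If $\fp>\aleph_1$ and there is a splitting chain, then $P(\N)/\mathrm{fin}$ has
an $(\omega_1,\lambda)$-gap for some regular $\lambda>\omega_1$.
\end{cor}
\begin{proof}
Use Proposition \ref{saturated} to choose a $<$-increasing sequence
$\langle a_\xi:\xi<\omega_1\rangle$ in the splitting chain $\cD$. Let $B$ be
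the set of all $b\in\cD$ such that $a_\xi<b$ for each $\xi$. By the same
proposition, the coinitiality $\lambda$ of $B$ is greater than $\omega_1$.

Assume that $a_\xi\as Y\as b$ for all $\xi$ and all $b\in B$. Let $X$ be an
infinite pseudo-intersection of the sets $Y\sm a_\xi$, and let $d\in\cD$ split
$X$. Then $d\not\as a_\xi$ for each $\xi$, so $d\in B$. But then
$X\as Y\as d$, a contradiction.
\end{proof}

\section{Preservation}

Throughout this section $\cC$ is a flexible chain. A poset \emph{preserves}
$\cC$ if each of its conditions forces that $\cC$ is flexible. Adding one set
to the chain causes no difficulty.

\begin{lem}\label{oneset}
If a chain $\cD$ consists of $\cC$ and countably many further sets, then $\cD$
is flexible.
\end{lem}
\begin{proof}
Consider $\aleph_1$ pairwise overlapping $k$-boxes of $\cD$. We may assume that
each of the $2k$ endpoints either lies in $\cC$ for all the boxes, or is the
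same set for all the boxes. Two intervals with a common left endpoint, or a
common right endpoint, are linked. Apply Lemma \ref{boxes} to the coordinates
in which both endpoints lie in $\cC$, if there are any.
\end{proof}

A forcing extension may contain new cuts of $\cC$, and so we also have to
consider families of intervals which do not overlap. A sequence
$\cI=\langle I_\xi:\xi<\omega_1\rangle$ of intervals is \emph{thin} if there is
no uncountable set $S$ such that the intervals $I_\xi$, $\xi\in S$, pairwise
overlap.

\begin{lem}\label{square}
Assume that $\bQ\times\bQ$ is ccc, that $q_\xi\in\bQ$ for $\xi<\omega_1$, and
that the intervals $I_\xi$ and $I_\eta$ overlap whenever $q_\xi$ and $q_\eta$
are compatible. Then $\langle I_\xi:\xi<\omega_1\rangle$ is not thin.
\end{lem}
\begin{proof}
Write $I_\xi=(a_\xi,b_\xi)$. Let $G\times H$ be a generic filter for which
$S=\{\xi:q_\xi\in G\cap H\}$ is uncountable. In $V[G]$, let
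$$L_G=\{a\in\cC : a\as a_\xi\text{ for some $\xi$ with }q_\xi\in G\},$$
and define $L_H\in V[H]$ in the same way. Each of these sets is the left part
of a cut which is straddled by all $I_\xi$, $\xi\in S$.

If $L_G=L_H$, then this cut is in $V$. Otherwise there is, say,
$d\in L_G\sm L_H$. Then $a_\xi<d<b_\xi$ for all $\xi\in S$, so these intervals
straddle the cut with left part $\{a\in\cC:a\as d\}$, which is in $V$. In both
cases, a cut in $V$ is straddled by $I_\xi$ for uncountably many $\xi$.
\end{proof}

\begin{cor}\label{staysthin}
If $\bQ\times\bQ$ is ccc, then thin sequences remain thin after forcing with
$\bQ$.
\end{cor}
\begin{proof}
Assume that $q$ forces that $\dot S$ witnesses that $\cI$ is not thin. For
uncountably many $\xi$ there is $q_\xi\le q$ forcing $\xi\in\dot S$. Apply
Lemma \ref{square} to these $\xi$.
\end{proof}

For a thin sequence $\cI$, let $\bA(\cI)$ be the set of all finite
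$F\sub\omega_1$ such that $I_\xi$ and $I_\eta$ do not overlap for distinct
$\xi,\eta\in F$, ordered by reverse inclusion. The next proof adapts the
usual argument for the poset which specializes an Aronszajn tree
\cite{BMR}. It does not use flexibility.

\begin{lem}\label{specialize}
If $\cI$ is thin, then $\bA(\cI)\times\bA(\cI)$ is ccc.
\end{lem}
\begin{proof}
By the $\Delta$-system lemma, it suffices to show that among any pairwise
disjoint sets $F_\alpha=\{\xi^0_\alpha,\dots,\xi^{k-1}_\alpha\}$,
$\alpha<\omega_1$, there are two such that no interval indexed by the first
overlaps an interval indexed by the second.

Assume not, and fix a uniform ultrafilter $U$ on $\omega_1$. For each $\alpha$
there are $i,j<k$ such that
$$Y_\alpha=\{\beta : I_{\xi^i_\alpha}\text{ overlaps }I_{\xi^j_\beta}\}\in U.$$
The same pair $i,j$ serves uncountably many $\alpha$. As $\cI$ is thin, two of
these, $\alpha$ and $\alpha'$, give intervals $I_{\xi^i_\alpha}=(a,b)$ and
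$I_{\xi^i_{\alpha'}}=(a',b')$ which do not overlap, say $b\as a'$. An interval
$(d,e)$ which overlaps both satisfies $d<b<e$. Therefore the intervals
$I_{\xi^j_\beta}$, $\beta\in Y_\alpha\cap Y_{\alpha'}$, pairwise overlap, a
contradiction.
\end{proof}

There are only two ways in which a ccc poset can fail to preserve $\cC$.

\begin{lem}\label{twoways}
Assume that $\bQ$ is ccc and does not preserve $\cC$. Then there are conditions
$q_\xi\in\bQ$, $\xi<\omega_1$, for which one of the following holds.
\begin{enumerate}
\item There are a box poset $\bP$ of $\cC$ and conditions $r_\xi\in\bP$ such
that the pairs $(q_\xi,r_\xi)$ are pairwise incompatible in $\bQ\times\bP$.
\item There is a thin sequence $\langle I_\xi:\xi<\omega_1\rangle$ such that
$I_\xi$ and $I_\eta$ overlap whenever $q_\xi$ and $q_\eta$ are compatible.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{boxes}, there are $k$ and a condition $q$ forcing that
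$\langle\dot J_\xi:\xi<\omega_1\rangle$ is a sequence of pairwise overlapping
$k$-boxes, no two of which are linked. Choose $q_\xi\le q$ and a box $J_\xi$
such that $q_\xi$ forces $\dot J_\xi=J_\xi$. If $\xi\neq\eta$ and
$q_\xi,q_\eta$ are compatible, then $J_\xi$ and $J_\eta$ overlap and are not
linked.

Go through the $k$ coordinates in turn, each time shrinking the set of indices
to an uncountable one on which the intervals in that coordinate pairwise
overlap. If this is impossible at some step, then (2) holds after reindexing.
Otherwise the remaining boxes are conditions in a single box poset, and (1)
holds with $r_\xi=J_\xi$.
\end{proof}

\begin{thm}\label{dichotomy}
Let $\cC$ be a flexible chain.
\begin{enumerate}
\item The box posets of $\cC$, and the posets $\bA(\cI)$ for thin $\cI$,
preserve $\cC$.
\item If a ccc poset $\bQ$ does not preserve $\cC$, then there is a ccc poset
of size at most $|\cC|+\aleph_1$ which preserves $\cC$ and forces that $\bQ$ is
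not ccc.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemmas \ref{square} and \ref{twoways}, a poset $\bQ$ preserves $\cC$ if
$\bQ\times\bQ$ is ccc and $\bQ\times\bP$ is ccc for each box poset $\bP$. When
$\bQ$ is a box poset, both requirements hold by flexibility.

Let $\bQ=\bA(\cI)$. The first requirement is Lemma \ref{specialize}. If $\bP$
is a box poset, then $\bP\times\bP$ is ccc, so $\bP$ forces that $\cI$ is thin
(Corollary \ref{staysthin}). By Lemma \ref{specialize} in the extension, $\bP$
forces that $\bA(\cI)$ is ccc. Thus $\bP\times\bA(\cI)$ is ccc.

(2) Apply Lemma \ref{twoways}. In its first case, take the given $\bP$ and
$r_\xi$. In its second case, let $\bP=\bA(\cI)$ and $r_\xi=\{\xi\}$. In both
cases, if $\xi\neq\eta$ and $r_\xi,r_\eta$ are compatible, then $q_\xi,q_\eta$
are incompatible. Choose $r\in\bP$ forcing that $r_\xi$ is in the generic
filter for uncountably many $\xi$. The part of $\bP$ below $r$ adds an
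uncountable antichain to $\bQ$, and it preserves $\cC$ by (1).
\end{proof}

\part{Iterations}

\section{Limit stages}\label{limits}

Fix a chain $\cC_0$, a set $E$ of ordinals, and a finite support iteration
$\langle\bP_\alpha,\dot\bQ_\alpha\rangle$ of ccc posets. We assume that for
$\alpha\in E$, $\dot\bQ_\alpha$ is forced to be $\bI(z_\alpha)$ for some cut
$z_\alpha$ of $\cC_\alpha$. Here $\cC_\alpha$ is the chain consisting of
$\cC_0$ and the finite modifications of the generic sets $c_\beta$ added at the
stages $\beta\in E\cap\alpha$. No assumption, other than the countable chain
condition, is made on the remaining iterands. We omit the dots over the names
for these chains and their members.

\begin{thm}\label{limit}
Assume that $\delta$ is a limit ordinal and that for each $\gamma<\delta$,
$\bP_\gamma$ forces that $\cC_\gamma$ is flexible. Then $\bP_\delta$ forces
that $\cC_\delta$ is flexible.
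\end{thm}
\begin{proof}
A \emph{label} is an element of the disjoint union of $\cC_0$ and $E$. A label
$\alpha\in E$ has \emph{rank} $\alpha$. A label $x\in\cC_0$ has rank $-1$, and
we put $c_x=x$. Note that if a condition $p$ forces an inclusion or an
inequality $<$ between finite modifications of sets whose labels have rank less
than $\alpha$, then so does $p\rest\alpha$.

Let $F$ be a finite set of labels and $n\in\N$. Call a condition $p$
\emph{$(n,F)$-regular} if $\supp(p)\cap E\sub F$, and for each
$\alpha\in F\cap E$ there are $s\sub n$ and labels $l,r\in F$ of rank less than
$\alpha$ such that $p\rest\alpha$ forces
$$p(\alpha)=\bigl(s\cup(c_l\sm n),\ s\cup(c_r\sm n)\bigr).$$
Such a condition forces that
$$c_\alpha\cap n=s,\qquad c_l<c_\alpha<c_r,\qquad
c_l\sm n\sub c_\alpha\sm n\sub c_r.$$
In particular, it decides $c_x\cap n$ for all $x\in F$.

\begin{lem}\label{regular}
Let $p\in\bP_\beta$, $m\in\N$, and let $F_0$ be a finite set of labels of rank
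less than $\beta$. Then $p$ has an $(n,F)$-regular extension in $\bP_\beta$,
where $n\ge m$ and $F\supseteq F_0$ consists of labels of rank less than
$\beta$.
\end{lem}
\begin{proof}
Use induction on $\beta$. The case $\beta=0$ is trivial, and the limit case
follows from the finiteness of supports. Let $\beta=\alpha+1$. If
$\alpha\notin E$, apply the inductive hypothesis to $p\rest\alpha$ and keep
$p(\alpha)$.

Assume that $\alpha\in E$, and write $p(\alpha)=(a,b)$. Extend $p\rest\alpha$
so as to decide labels $l,r$ of rank less than $\alpha$, a number $m'\ge m$
such that $a\sm m'=c_l\sm m'$ and $b\sm m'=c_r\sm m'$, and the set $a\cap m'$.
Extend it further to an $(n,F')$-regular condition with $n\ge m'$ and
$F'\supseteq(F_0\sm\{\alpha\})\cup\{l,r\}$. This condition decides $c_l\cap n$,
and hence $s=a\cap n$. At the coordinate $\alpha$ put
$(s\cup(c_l\sm n),s\cup(c_r\sm n))$, which extends $(a,b)$, and let
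$F=F'\cup\{\alpha\}$.
\end{proof}

Assume that $p^*\in\bP_\delta$ forces that
$\langle\dot J_\xi:\xi<\omega_1\rangle$ is a sequence of pairwise overlapping
$k$-boxes of $\cC_\delta$. By Lemma \ref{boxes}, it suffices to find
$\xi\neq\eta$ and $q\le p^*$ forcing that $\dot J_\xi$ and $\dot J_\eta$ are
linked.

For each $\xi$, extend $p^*$ so as to decide a number $m$ and, for each
endpoint of $\dot J_\xi$, its intersection with $m$ and a label $x$ such that
the endpoint agrees with $c_x$ outside $m$. By Lemma \ref{regular}, there is a
further extension $p_\xi$ which is $(n_\xi,F_\xi)$-regular, where $n_\xi\ge m$
and $F_\xi$ contains these labels. Then $p_\xi$ decides the intersections of
the endpoints with $n_\xi$. Using the $\Delta$-system lemma and passing to an
uncountable set of indices, we may assume the following.
\begin{enumerate}
\item[(a)] All $n_\xi$ are equal to one number $n$, and there is
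$\gamma<\delta$ such that the sets
$(\supp(p_\xi)\cup(F_\xi\cap E))\sm\gamma$ are pairwise disjoint.
\item[(b)] There are a finite set $F$, partitioned as $F^-\cup F^+$, and
bijections $\pi_\xi:F\to F_\xi$ such that $\pi_\xi(x)$ has rank at least
$\gamma$ exactly when $x\in F^+$. Write $c^\xi_x$ for $c_{\pi_\xi(x)}$.
\item[(c)] For each $x\in F^+$ there are $s_x\sub n$ and $l(x),r(x)\in F$, not
depending on $\xi$, such that the data witnessing the regularity of $p_\xi$ at
the stage $\pi_\xi(x)$ are $s_x$, $\pi_\xi(l(x))$ and $\pi_\xi(r(x))$.
\item[(d)] For each $i<k$ there are $x_i,y_i\in F$ and $u_i\sub v_i\sub n$, not
depending on $\xi$, such that $p_\xi$ forces that the $i$th interval of
$\dot J_\xi$ is
$$\bigl(u_i\cup(c^\xi_{x_i}\sm n),\ v_i\cup(c^\xi_{y_i}\sm n)\bigr).$$
\end{enumerate}
By (a), if $\xi\neq\eta$, then every common extension $t\in\bP_\gamma$ of
$p_\xi\rest\gamma$ and $p_\eta\rest\gamma$ is the restriction of a common
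extension of $p_\xi$ and $p_\eta$, namely, the one that agrees with $p_\xi$ and
$p_\eta$ on their supports from $\gamma$ on.

Form a directed graph on $F$ with the edges $l(x)\to x$ and $x\to r(x)$ for
$x\in F^+$, and the edges $x_i\to y_i$ for $i<k$. Call the edges of the last
kind \emph{bridges}. Write $x\prec y$ if there is a directed walk of positive
length from $x$ to $y$, and $x\lhd y$ if there is such a walk that uses a
bridge. By (c) and (d),
\begin{equation}\label{same}
x\prec y\ \Longrightarrow\ p_\xi\text{ forces }c^\xi_x<c^\xi_y
\text{ and }c^\xi_x\sm n\sub c^\xi_y.
\end{equation}
Moreover,
\begin{equation}\label{cross}
x\lhd y\ \Longrightarrow\ \text{every common extension of $p_\xi$ and $p_\eta$
forces }c^\xi_x<c^\eta_y.
\end{equation}
Indeed, if the walk uses the bridge $x_i\to y_i$, then a common extension
forces $c^\xi_x\as c^\xi_{x_i}<c^\eta_{y_i}\as c^\eta_y$, the middle inequality
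holding because $\dot J_\xi$ and $\dot J_\eta$ overlap.

We first deal with the labels of rank less than $\gamma$. Let
$G\sub\bP_\gamma$ be a generic filter for which
$S=\{\xi:p_\xi\rest\gamma\in G\}$ is uncountable. In $V[G]$, let $K_\xi$, for
$\xi\in S$, be the tuple
$$\bigl((c^\xi_x\sm n,\ c^\xi_y) : x,y\in F^-,\ x\lhd y\bigr).$$
By \eqref{same}, each $K_\xi$ is a box of $\cC_\gamma$. By \eqref{cross} and
the remark following (d), these boxes pairwise overlap. As $\cC_\gamma$ is
flexible, two of them are linked. Returning to $V$, we obtain $\xi\neq\eta$ and
$t\in\bP_\gamma$, extending $p_\xi\rest\gamma$ and $p_\eta\rest\gamma$, which
forces
\begin{equation}\label{low}
c^\xi_x\sm n\sub c^\eta_y\quad\text{and}\quad c^\eta_x\sm n\sub c^\xi_y
\qquad\text{for all }x\lhd y\text{ in }F^-.
\end{equation}
Let $p$ be the common extension of $p_\xi$ and $p_\eta$ obtained from $t$ as
above.

It remains to extend \eqref{low} to all of $F$. Let $Z=\{\xi,\eta\}\times F$.
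For $w=(\sigma,x)\in Z$ write $c_w=c^\sigma_x$, and let the rank of $w$ be that
of $\pi_\sigma(x)$. Define
$$(\sigma,x)\sqsubset(\tau,y)\quad\text{if}\quad
(\sigma=\tau\text{ and }x\prec y)\ \text{ or }\
(\sigma\neq\tau\text{ and }x\lhd y).$$
Concatenation of walks shows that $\sqsubset$ is transitive. By \eqref{same}
and \eqref{cross}, $p$ forces $c_w<c_{w'}$ whenever $w\sqsubset w'$.

We construct $q\le p$ by recursion on the coordinates, so that for each
$\alpha$ with $\gamma\le\alpha\le\delta$, the condition $q\rest\alpha$ extends
$p\rest\alpha$ and forces
\begin{equation}\label{goal}
c_w\sm n\sub c_{w'}\quad\text{for all }w\sqsubset w'\text{ of rank less than }
\alpha.
\end{equation}
Put $q\rest\gamma=t$. This satisfies \eqref{goal}, by \eqref{same} and
\eqref{low}. If $\alpha\ge\gamma$ is not the rank of an element of $Z$, put
$q(\alpha)=p(\alpha)$. Only finitely many coordinates remain, so limit steps
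present no problem.

Let $\alpha\ge\gamma$ be the rank of $w=(\sigma,x)$. By (a), $w$ is the only
element of $Z$ of this rank. Let $A$ and $B$ consist of the elements $w'$ of
rank less than $\alpha$ such that $w'\sqsubset w$ and $w\sqsubset w'$,
respectively. Then $(\sigma,l(x))\in A$ and $(\sigma,r(x))\in B$. Put
$$q(\alpha)=\Bigl(s_x\cup\bigcup_{w'\in A}(c_{w'}\sm n),\ \
s_x\cup\bigcap_{w'\in B}(c_{w'}\sm n)\Bigr).$$
We check that $q\rest\alpha$ forces this to be a condition in $\bI(z_\alpha)$.
Assume that some extension of $q\rest\alpha$ forces that $c_{w'}$ lies in the
right part of $z_\alpha$, where $w'\in A$. Append to it the coordinates of $p$
from $\alpha$ on. The result extends $p$, and by Lemma \ref{fill} it forces
$c_w<c_{w'}$, a contradiction. Thus the sets $c_{w'}$, $w'\in A$, are forced to
lie in the left part of $z_\alpha$. Similarly, the sets $c_{w'}$, $w'\in B$,
are forced to lie in the right part. Finally, the left endpoint of $q(\alpha)$
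is contained in the right endpoint, by the transitivity of $\sqsubset$ and
\eqref{goal}.

As $(\sigma,l(x))\in A$ and $(\sigma,r(x))\in B$, $q(\alpha)$ extends
$p(\alpha)=p_\sigma(\alpha)$. The generic set $c_w$ is forced to lie between
the endpoints of $q(\alpha)$, and this gives \eqref{goal} for $\alpha+1$. The
construction is complete.

For each $i<k$ we have $x_i\lhd y_i$, so $q$ forces
$c^\xi_{x_i}\sm n\sub c^\eta_{y_i}$ and $c^\eta_{x_i}\sm n\sub c^\xi_{y_i}$.
Since $u_i\sub v_i$, it follows from (d) that $q$ forces that $\dot J_\xi$ and
$\dot J_\eta$ are linked.
\end{proof}

\section{Consistency results}

Theorem \ref{intro} is obtained from the next theorem by taking for $\cC$ the
chain of finite and cofinite sets, and for $\varphi$ the counting measure.

\begin{thm}\label{main}
Assume that $\cC$ is a flexible chain and that
$\kappa=\kappa^{<\kappa}>|\cC|+\aleph_1$. Then there is a ccc forcing extension
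in which MA holds, $\fc=\kappa$, and there is a chain $\cD\supseteq\cC$ such
that every pair $(\varphi,X)$, where $\varphi$ is a submeasure and $X\sub\N$,
is divided by a member of $\cD$. In particular, $\cD$ is a splitting chain.
\end{thm}
\begin{proof}
We define an iteration of length $\kappa$ as in Section \ref{limits}, where
$\cC_0=\cC$ and $E$ is the set of even ordinals below $\kappa$. All iterands
will be ccc and of size less than $\kappa$. As $\kappa^{<\kappa}=\kappa$, the
bookkeeping of the usual consistency proof for MA \cite[Chapter VIII]{Kunen}
is available. At even stages it presents pairs $(\varphi,X)$ with $\nm{X}>0$,
and at odd stages it presents partial orders on ordinals below $\kappa$. Each
object of either kind in the final model is presented at unboundedly many
stages.

We maintain that $\bP_\alpha$ forces $\cC_\alpha$ to be flexible. At limit
stages this follows from Theorem \ref{limit}. To define the iterand at stage
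$\alpha$, work in the extension by $\bP_\alpha$.

Assume that $\alpha$ is even and that $(\varphi,X)$ is presented. Let
$z_\alpha$ be the cut of $\cC_\alpha$ given by Lemma \ref{divide}, and force
with $\bI(z_\alpha)$. This poset is ccc because $\cC_\alpha$ is flexible, and
its size is $|\cC_\alpha|<\kappa$. It preserves $\cC_\alpha$ by Theorem
\ref{dichotomy}(1). By Lemma \ref{oneset},
$\cC_{\alpha+1}=\cC_\alpha[c_\alpha]$ is flexible.

Assume that $\alpha$ is odd and that $\bQ$ is presented. There are three cases.
\begin{enumerate}
\item If $\bQ$ is not ccc, use the trivial forcing.
\item If $\bQ$ is ccc and preserves $\cC_\alpha$, force with $\bQ$.
\item Otherwise, force with the poset of Theorem \ref{dichotomy}(2), which
preserves $\cC_\alpha$ and adds an uncountable antichain to $\bQ$.
\end{enumerate}
In each case $\cC_{\alpha+1}=\cC_\alpha$ remains flexible.

Let $G$ be generic for $\bP_\kappa$, and let $\cD=\cC_\kappa$. Counting names
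gives $\fc\le\kappa$ in $V[G]$. A pair $(\varphi,X)$ with $\nm{X}=0$ is divided
by any set. Every other pair is presented at some even stage, and is therefore
divided by a member of $\cD$.

In $V[G]$, let $\bQ$ be a ccc partial order on an ordinal below $\kappa$, and
let fewer than $\kappa$ dense subsets of $\bQ$ be given. All of them lie in an
intermediate model, and $\bQ$ is presented at a later odd stage. Cases (1) and
(3) cannot have occurred at that stage, since $\omega_1$ is preserved and $\bQ$
has no uncountable antichain in $V[G]$. Thus we forced with $\bQ$, and the
generic filter meets the given dense sets. It is enough to consider posets of
size less than $\kappa$, so MA holds for every family of fewer than $\kappa$
dense sets. It follows that $\fc=\kappa$ and that MA holds.
\end{proof}

The hypothesis on $\cC$ is exactly the right one.

\begin{thm}\label{char}
For a chain $\cC$, the following are equivalent.
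\begin{enumerate}
\item $\cC$ is flexible.
\item In some forcing extension with the same $\aleph_1$, MA holds, CH fails,
and $\cC$ is contained in a splitting chain.
\item In some forcing extension with the same $\aleph_1$, $\fp>\aleph_1$ and
$\cC$ is contained in a splitting chain.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$: Let $\kappa=\fc^{++}$, and add a Cohen subset of $\kappa$.
This forces $\kappa^{<\kappa}=\kappa$. It adds no new $\omega_1$-sequences, so
$\cC$ remains flexible by Lemma \ref{boxes}. Now apply Theorem \ref{main}.

$(2)\Rightarrow(3)$: MA implies $\fp=\fc$.

$(3)\Rightarrow(1)$: By Corollary \ref{necessary}, $\cC$ is flexible in the
extension. A sequence of boxes violating Lemma \ref{boxes} in the ground model
would still violate it there.
\end{proof}

We turn to tunnels. Ideals on $\N$ are assumed to be proper and to contain the
finite sets. Every $F_\sigma$ ideal has the form $\{X:\nm{X}<\infty\}$
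\cite{Mazur}, and every analytic $P$-ideal has the form $\{X:\nm{X}=0\}$
\cite{Solecki}, for some submeasure $\varphi$.

\begin{cor}\label{tunnels}
In the model of Theorem \ref{main}, let $\cJ$ be an $F_\sigma$ ideal or an
analytic $P$-ideal. Then for each $X\notin\cJ$ there is $c\in\cD$ such that
$X\cap c\notin\cJ$ and $X\sm c\notin\cJ$, and the Stone space of $P(\N)/\cJ$
has a tunnel. In particular, the Complete Tunnel Axiom is consistent with
$\mathrm{MA}+\lnot\mathrm{CH}$.
\end{cor}
\begin{proof}
For the first assertion, take $c$ which divides $(\varphi,X)$, where $\varphi$
represents $\cJ$ as above.

Let $\Lambda$ be the set of left parts of cuts of $\cD$, linearly ordered by
inclusion and equipped with the order topology. The points of the Stone space
are the ultrafilters $U$ on $\N$ disjoint from $\cJ$. Define
$f(U)=\cD\sm U\in\Lambda$. For $L\in\Lambda$,
$$\{U:f(U)\supsetneq L\}=\bigcup_{c\in\cD\sm L}\{U:c\notin U\},\qquad
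\{U:f(U)\subsetneq L\}=\bigcup_{c\in L}\{U:c\in U\},$$
so $f$ is continuous. By the first assertion, $f$ is not constant on any
nonempty basic open set $\{U:X\in U\}$. Its fibers are closed, and therefore
nowhere dense. For the last assertion, let $\cJ$ be the ideal of finite sets.
\end{proof}

\begin{cor}
The existence of a splitting chain is independent of
$\mathrm{ZFC}+\mathrm{MA}+\fc=\aleph_2$, provided that ZFC is consistent.
\end{cor}
\begin{proof}
For one direction, apply Theorem \ref{intro} with $\kappa=\aleph_2$ over a
model of the Generalized Continuum Hypothesis. For the other, Todorcevic's Open
Coloring Axiom implies that there is no $(\omega_1,\lambda)$-gap with
$\lambda>\omega_1$ regular, and it is consistent with
$\mathrm{MA}+\fc=\aleph_2$ relative to ZFC \cite[\S8]{Tod}, \cite{Vel}. By
Corollary \ref{gap}, there is no splitting chain in such a model.
\end{proof}

\section{Summary of open problems}

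Under MA, a splitting chain is $\fc$-saturated in the sense of Proposition
\ref{saturated}. Our construction produces the saturation and the splitting
together, and we do not know whether the second can be derived from the first.

\begin{prob}
Assume MA. If there is a $\fc$-saturated chain, must there be a splitting
chain?
\end{prob}

All the obstructions in Section 2 use the inequality $\fp>\aleph_1$. We have
not been able to decide the following questions, in which it is not assumed.

\begin{prob}
Does the Open Coloring Axiom alone imply that there is no splitting chain?
If there is a splitting family of size $\aleph_1$, must there be a splitting
chain?
\end{prob}

\begin{thebibliography}{99}

\bibitem{ABCCG}
A. Avil\'es, P. Borodulin-Nadzieja, F. Cabello S\'anchez, D. Chodounsk\'y and
O. Guzm\'an, \emph{Splitting chains, tunnels and twisted sums},
Israel J. Math. \textbf{241} (2021); arXiv:1907.09743.

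\bibitem{AS}
U. Avraham and S. Shelah, \emph{Martin's axiom does not imply that every two
$\aleph_1$-dense sets of reals are isomorphic},
Israel J. Math. \textbf{38} (1981), 161--176.

\bibitem{BFZ}
J. Baumgartner, R. Frankiewicz and P. Zbierski, \emph{Embedding of Boolean
algebras in $P(\omega)/\mathrm{fin}$},
Fund. Math. \textbf{136} (1990), 187--192.

\bibitem{BMR}
J. Baumgartner, J. Malitz and W. Reinhardt, \emph{Embedding trees in the
rationals}, Proc. Nat. Acad. Sci. U.S.A. \textbf{67} (1970), 1748--1753.

\bibitem{Kunen}
K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs},
North-Holland, Amsterdam, 1980.

\bibitem{Laver}
R. Laver, \emph{Linear orders in $(\omega)^\omega$ under eventual dominance},
in: Logic Colloquium '78, North-Holland, Amsterdam, 1979, 299--302.

\bibitem{Mazur}
K. Mazur, \emph{$F_\sigma$-ideals and $\omega_1\omega_1^*$-gaps in the Boolean
algebras $P(\omega)/I$}, Fund. Math. \textbf{138} (1991), 103--111.

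\bibitem{Nyikos}
P. Nyikos, \emph{The Complete Tunnel Axiom},
Topology Appl. \textbf{29} (1988), 1--18.

\bibitem{Solecki}
S. Solecki, \emph{Analytic ideals and their applications},
Ann. Pure Appl. Logic \textbf{99} (1999), 51--72.

\bibitem{Tod}
S. Todorcevic, \emph{Partition Problems in Topology},
Contemp. Math. \textbf{84}, Amer. Math. Soc., Providence, 1989.

\bibitem{Vel}
B. Veli\v{c}kovi\'c, \emph{Applications of the open coloring axiom},
in: Set Theory of the Continuum, Springer, New York, 1992, 137--154.

\end{thebibliography}

\end{document}
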